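\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\hog}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Lassalle--Zeilberger numbers\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C_n$ be the Catalan numbers and $A_n$ Lassalle's numbers. Lassalle proved that $a_n=2A_n/C_n$ is a positive integer, found its parity, and asked what it counts. We show that it counts certain pairs of inversion sequences. More generally, for the $d$-dimensional Catalan numbers we prove that $dA_n/C_n$ is a positive integer, we interpret it and its $q$-analog combinatorially, and we find the exact denominator of $A_n/C_n$ for all $n$ and $d$.
\end{abstract}

\section{Introduction}\label{secone}

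Fix an integer $d\ge 2$ and write $(x)_n=x(x+1)\cdots(x+n-1)$. The product of the hook lengths of a $d\times n$ rectangle is
\[F_n=(1)_n(2)_n\cdots(d)_n,\]
and the number of standard tableaux of this shape is the $d$-dimensional Catalan number $C_n=(dn)!/F_n$. Define integers $A_n$ and rational numbers $a_n$, for $n\ge1$, by
\begin{equation}\label{eqdef}
C_n=\sum_{j=1}^{n}(-1)^{j-1}\binom{dn-1}{dj-1}A_j\,C_{n-j},\qquad a_n=\frac{d\,A_n}{C_n}.
\end{equation}
If $U$ is a Haar distributed matrix in $SU(d)$, the nonzero moments of $\mathrm{tr}\,U$ are $\mathbb{E}(\mathrm{tr}\,U)^{dn}=C_n$. Thus $(-1)^{n-1}A_n$ is the cumulant of order $dn$ of $\mathrm{tr}\,U$.

For $d=2$ the $C_n$ are the ordinary Catalan numbers, and $A_n$ and $a_n$ are the two sequences of Lassalle~\cite{L}. Confirming a conjecture of Zeilberger, he proved that $a_2,a_3,\ldots$ are increasing positive integers, and that $a_n$ is odd exactly when $n=2^k-2$. He left open the problem of a combinatorial interpretation of $a_n$.

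Amdeberhan, Moll and Vignat~\cite{AMV} gave another proof of the integrality and expressed $a_n$ through the zeros of the Bessel function $J_1$. Log-convexity was obtained in~\cite{CGW}. The numbers $A_n$ have several interpretations, by weighted matchings~\cite{JV} and by uniquely sorted permutations~\cite{DEM}; see~\cite{DEM} for further literature. All these works concern $d=2$, and we know of no earlier interpretation of $a_n$.

An \emph{inversion sequence} of length $n$ is a sequence of integers $(e_1,\ldots,e_n)$ with $0\le e_j\le j-1$. Our answer to Lassalle's problem is as follows.

\begin{theo}\label{thone}
Let $d=2$ and $n\ge2$. Then $a_n$ is the number of pairs $(e,f)$ of inversion sequences of length $n$ such that
\begin{itemize}
\item[(i)] $e_j\le f_j$ for all $j$, and $e_n=0$,
\item[(ii)] for each $j<n$, we have $e_j<e_{j+1}$ or $f_j<f_{j+1}$.
\end{itemize}
\end{theo}

For example $a_3=2$ counts the pairs $(000,012)$ and $(010,012)$.

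This is a special case of a result valid for every $d$, and for a $q$-analog. Put $[m]=(1-q^m)/(1-q)$, $[m]!=[1][2]\cdots[m]$ and
\[F_n(q)=\prod_{i=1}^d\prod_{j=1}^n[i+j-1],\qquad C_n(q)=\frac{[dn]!}{F_n(q)}.\]
Using Gaussian binomial coefficients, define $A_n(q)$ and $a_n(q)$ by
\begin{equation}\label{eqqdef}
C_n(q)=\sum_{j=1}^{n}(-1)^{j-1}\qbin{dn-1}{dj-1}A_j(q)\,C_{n-j}(q),\qquad
a_n(q)=\frac{[dn]}{[n]}\,\frac{A_n(q)}{C_n(q)}.
\end{equation}
A priori $a_n(q)$ is only a rational function, with $a_n(1)=a_n$.

We write partitions with exactly $d$ parts, zeros being allowed. We denote by $|\mu|$ the sum of the parts of $\mu$, and by $\zeta(\mu)$ the number of zero parts. Let $\mathcal{B}_n$ be the set of sequences of partitions $\lambda=(\lambda^1,\ldots,\lambda^n)$ in which all parts of $\lambda^j$ are at most $j-1$, and put $|\lambda|=\sum_j|\lambda^j|$. An index $j<n$ is a \emph{descent} of $\lambda$ if $\lambda^j\supseteq\lambda^{j+1}$. Let $\mathcal{L}_n$ be the set of elements of $\mathcal{B}_n$ without descent. Section~\ref{sectwo} contains the proof of

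\begin{theo}\label{thtwo}
For all $d\ge2$ and $n\ge1$, $a_n(q)$ is a polynomial with nonnegative integer coefficients, namely
\[a_n(q)=\sum_{\lambda\in\mathcal{L}_n}q^{|\lambda|}\sum_{0\le i<\zeta(\lambda^n)}q^{ni}.\]
In particular $a_n$ counts the elements of $\mathcal{L}_n$ with a marked zero part in $\lambda^n$. Moreover $0<a_2<a_3<\cdots$.
\end{theo}

Here are the first six values of $a_n$.
\[\begin{array}{c|rrrrrr}
d=2&2&1&2&8&52&495\\
d=3&3&3&13&132&2523&80525\\
d=4&4&6&44&871&36964&2944028
\end{array}\]
For $d=2$ one has $a_2(q)=q$, $a_3(q)=q^3+q^4$ and $a_4(q)=q^5+2q^6+2q^7+2q^8+q^9$.

Lassalle's parity result says when $A_n/C_n$ fails to be an integer for $d=2$. We settle this question in general. Let $p$ be a prime and $\nu_p$ the $p$-adic valuation. Write $d=\sum_j d_jp^j$ in base $p$ and put $v=\nu_p(d)$. For $j>v$, let $N_j$ be the least positive integer such that $p^j$ divides $d+N_j$. We call $n$ \emph{exceptional} if $n>N_{v+1}$ and $n=N_J$ for some $J$ such that
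\[d_j\in\{0,p-1\}\qquad\text{for all } v<j<J.\]
The following is proved in Section~\ref{secthree}.

\begin{theo}\label{ththree}
Only primes dividing $d$ occur in the reduced denominator of $A_n/C_n$. The exponent of such a prime $p$ is
\[\begin{cases}
\nu_p(n)&\text{if } n\le N_{v+1},\\
1&\text{if $n$ is exceptional},\\
0&\text{otherwise}.
\end{cases}\]
\end{theo}

Taking $n=p^v$, we see that $d$ is the least common denominator of the numbers $A_n/C_n$. So the factor $d$ in \eqref{eqdef} is optimal. When $d=p$ is prime, $a_n$ is prime to $p$ if and only if
\[n\in\{p,2p,\ldots,(p-1)p\}\qquad\text{or}\qquad n=p^k-p\ \text{ with } k\ge2.\]
For $p=2$ this is Lassalle's criterion.

Another generalization, with a continuous parameter, is considered in~\cite{L} and~\cite{AMV}. For a complex number $x\notin\{0,-1,-2,\ldots\}$, define $\beta_n(x)$ by
\begin{equation}\label{eqbeta}
\log\sum_{n\ge0}\frac{z^n}{n!\,(x)_n}=\sum_{n\ge1}(-1)^{n-1}\beta_n(x)\frac{z^n}{n!\,(x)_n}.
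\end{equation}
Then $\beta_n(2)$ is the quotient $A_n/C_n$ for $d=2$, and $\beta_n(1)$ is its analog of type $B$, which we treat in Section~\ref{secfour}. In Section~\ref{secfive} we show that, in this direction, integrality survives for only four values of the parameter.

\begin{theo}\label{thfour}
There is a positive integer $D$ such that $D\beta_n(x)$ is an integer for every $n$ if and only if $x\in\{-\frac12,\frac12,1,2\}$.
\end{theo}

\section{Combinatorial properties of $a_n$}\label{sectwo}

In this section $F_n$ stands for $F_n(q)$. Put
\[H(z)=\sum_{n\ge0}\frac{z^n}{F_n},\qquad \hog{n}{k}=\frac{F_n}{F_kF_{n-k}}.\]
The latter are MacMahon's box numbers, also called $q$-Hoggatt numbers~\cite{CS}. Dividing the recurrence \eqref{eqqdef} by $[dn-1]!$, and using $A_j(q)/[dj-1]!=[j]\,a_j(q)/F_j$, we get
\begin{equation}\label{eqgen}
\sum_{n\ge1}(-1)^{n-1}[n]\,a_n(q)\frac{z^n}{F_n}=\frac{1}{H(z)}\sum_{k\ge1}[dk]\frac{z^k}{F_k}.
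\end{equation}

For $1\le k\le n$, let $\mathcal{P}_{n,k}$ be the set of chains $\mu=(\mu^1\supseteq\cdots\supseteq\mu^k)$ of partitions whose parts are at most $n-k$, and put $|\mu|=\sum_i|\mu^i|$. To a partition $\kappa$ attach the weight
\[\omega_n(\kappa)=\frac{1-q^{n\zeta(\kappa)}}{1-q^n}.\]
The first formula below is MacMahon's. The point of the second is that the weight $\omega_n$ does not depend on $k$.

\begin{lem}\label{lemone}
For any $d\ge1$ we have
\[\sum_{\mu\in\mathcal{P}_{n,k}}q^{|\mu|}=\hog{n}{k},\qquad
\sum_{\mu\in\mathcal{P}_{n,k}}q^{|\mu|}\,\omega_n(\mu^k)=\frac{[dk]}{[n]}\hog{n}{k}.\]
\end{lem}

\begin{proof}
Fill the cell in row $r$ and column $c$ of the shape $(d^k)$ with the integer $\mu^{k+1-r}_{d+1-c}+r$. This is a bijection from $\mathcal{P}_{n,k}$ to the semistandard tableaux of shape $(d^k)$ with entries at most $n$. The number of entries equal to $1$ is $\zeta(\mu^k)$. In terms of Schur functions,
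\[S(t):=\sum_{\mu\in\mathcal{P}_{n,k}}q^{|\mu|}\,t^{\zeta(\mu^k)}=q^{-d\binom k2}\,s_{(d^k)}(t,q,q^2,\ldots,q^{n-1}).\]
The hook-content formula~\cite[Theorem 7.21.2]{S} gives
\[S(1)=\frac1{F_k}\prod_{r=1}^k\prod_{c=1}^d[n-r+c]=\hog{n}{k}.\]
Since $s_{(d^k)}$ is symmetric and homogeneous of degree $dk$, we have $S(q^n)=q^{dk}S(1)$. The second sum is $(S(1)-S(q^n))/(1-q^n)$, which has the stated value.
\end{proof}

In particular $\hog{n}{k}$ and $\frac{dk}{n}\hog{n}{k}$ are integers at $q=1$. For $d=2$ the latter are the numbers $\sigma_{n,k}$ of~\cite{AMV}.

Next we use the classical sieve for descents, in the manner of Carlitz, Scoville and Vaughan~\cite{CSV} for pairs of permutations. Put $u_0=1$ and $u_n=\sum_{\lambda\in\mathcal{L}_n}q^{|\lambda|}$.

\begin{lem}\label{lemtwo}
For $n\ge1$ and any function $\omega$ on partitions,
\[\sum_{\lambda\in\mathcal{L}_n}q^{|\lambda|}\,\omega(\lambda^n)=\sum_{k=1}^n(-1)^{k-1}u_{n-k}\sum_{\mu\in\mathcal{P}_{n,k}}q^{|\mu|}\,\omega(\mu^k).\]
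\end{lem}

\begin{proof}
For $1\le k\le n$, let $Y_k$ be the set of $\lambda\in\mathcal{B}_n$ whose descents are exactly the indices $j$ with $n-k<j<n$. Put $Y_{n+1}=\emptyset$. An element of $Y_k\cup Y_{k+1}$ is a sequence whose first $n-k$ terms have no descent and whose last $k$ terms form a decreasing chain, with no condition at the junction. The parts of $\lambda^{n-k+1}$ are at most $n-k$, and this implies the bounds required of the later terms. Hence the disjoint union $Y_k\cup Y_{k+1}$ is the product $\mathcal{L}_{n-k}\times\mathcal{P}_{n,k}$. The alternating sum over $k$ telescopes to the contribution of $Y_1=\mathcal{L}_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thone} and \ref{thtwo}}]
With $\omega=1$, the two lemmas give $\sum_{k=0}^n(-1)^k\hog{n}{k}u_{n-k}=0$ for $n\ge1$. This means that
\[\frac1{H(z)}=\sum_{n\ge0}(-1)^nu_n\frac{z^n}{F_n}.\]
Substituting into \eqref{eqgen}, we find
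\[a_n(q)=\sum_{k=1}^n(-1)^{k-1}\frac{[dk]}{[n]}\hog{n}{k}u_{n-k}.\]
By the same lemmas with $\omega=\omega_n$, the right-hand side equals $\sum_{\lambda\in\mathcal{L}_n}q^{|\lambda|}\omega_n(\lambda^n)$. This is the formula of Theorem~\ref{thtwo}.

It gives $a_2=\binom d2>0$. Now let $n\ge2$ and $\lambda\in\mathcal{L}_n$. The first part of $\lambda^n$ is nonzero, because $n-1$ is not a descent. So appending $(n,\lambda^n_2,\ldots,\lambda^n_d)$ to $\lambda$ defines an injection $\mathcal{L}_n\to\mathcal{L}_{n+1}$ which preserves the number of zeros in the last term. Its image misses the sequence with $\lambda^j=(j-1,\ldots,j-1)$ for $j\le n$ and $\lambda^{n+1}=(n,0,\ldots,0)$. That sequence contributes $d-1$ to $a_{n+1}$, hence $a_{n+1}>a_n$.

Finally, for $d=2$ write $\lambda^j=(f_j,e_j)$. If $n\ge2$ then $f_n>0$, so $\zeta(\lambda^n)$ is $1$ when $e_n=0$ and $0$ otherwise. This gives Theorem~\ref{thone}.
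\end{proof}

\section{Arithmetic properties of $a_n$}\label{secthree}

From now on $q=1$, and we write $\alpha_n=A_n/C_n=a_n/d$. Relation \eqref{eqgen} becomes
\begin{equation}\label{eqlog}
\log H(z)=\sum_{n\ge1}(-1)^{n-1}\alpha_n\frac{z^n}{F_n}.
\end{equation}
The first assertion of Theorem~\ref{ththree} follows from Theorem~\ref{thtwo}. We therefore fix a prime $p$ with $v=\nu_p(d)\ge1$.

We recall a standard congruence. Suppose that
\[z\frac{d}{dz}\log\Big(1+\sum_{n\ge1}g_nz^n\Big)=\sum_{n\ge1}\pi_nz^n.\]
Then $\pi_n$ is the polynomial in $g_1,\ldots,g_n$, with integer coefficients, which expresses the $n$th power sum in terms of complete symmetric functions. The complete functions freely generate the ring of symmetric functions over $\mathbb{Z}$~\cite[Section I.2]{Ma}, and $(\sum x_i^m)^p\equiv\sum x_i^{pm} \pmod p$. Consequently, when $g_1,\ldots,g_{pm}$ are $p$-integral,
\begin{equation}\label{eqfrob}
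\pi_{pm}\equiv\pi_m^{\,p}\pmod p.
\end{equation}

\begin{lem}\label{lemthree}
Theorem~\ref{ththree} holds for $n\le N_{v+1}$.
\end{lem}

\begin{proof}
We have $H(F_1z)=\sum_ig_iz^i$ with $g_i=\prod_{r=0}^{i-1}\binom{d+r}{d}^{-1}$, and by \eqref{eqlog} $\pi_n=(-1)^{n-1}n\,\alpha_ng_n$. Note that $N_{v+1}=(p-d_v)p^v$. By Lucas' theorem, $\binom{d+r}{d}$ is prime to $p$ for $r<N_{v+1}$, and is congruent to $1$ for $r<p^v$. So $g_i$ is a $p$-adic unit for $i\le N_{v+1}$, and $g_i\equiv1$ for $i\le p^v$. Comparison with the series $1/(1-z)$ shows that $\pi_i\equiv1$ for $i\le p^v$.

If $p\nmid n$, then $\alpha_n$ is $p$-integral because $\pi_n$ is. If $n=pm$, then $m<p^v$, and \eqref{eqfrob} gives $\pi_n\equiv1$. Hence $\nu_p(\alpha_n)=-\nu_p(n)$.
\end{proof}

For larger $n$ we expand $H$ as an infinite product, as in the theory of Witt vectors. Put
\[M(k,m)=\frac{F_{km}}{F_m^{\,k}}=\prod_{i=1}^k\hog{im}{m},\]
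which is an integer.

\begin{lem}\label{lemfour}
There are integers $w_1,w_2,\ldots$ such that
\begin{equation}\label{eqwitt}
(-1)^n\alpha_n=\sum_{km=n}w_m^k\,\frac{M(k,m)}{k}.
\end{equation}
If $p$ divides $\hog{m}{i}$ for all $0<i<m$, then $w_m\equiv-1\pmod p$.
\end{lem}

\begin{proof}
Define $w_m$ by $H(z)=\prod_{m\ge1}(1-w_mz^m/F_m)$. Taking logarithms gives \eqref{eqwitt}. The coefficient of $z^m/F_m$ in the product is
\[1=-w_m+\sum(-1)^rw_{m_1}\cdots w_{m_r}\frac{F_m}{F_{m_1}\cdots F_{m_r}},\]
summed over the partitions $m_1>\cdots>m_r>0$ of $m$ with $r\ge2$. Each fraction is an integer multiple of $\hog{m}{m_1}$. The integrality of $w_m$ follows by induction, and then so does the congruence.
\end{proof}

We now need an analog of Kummer's theorem for these fractions. For $j>v$, let $s_j=p^j-N_j$ be the remainder of $d$ modulo $p^j$. It is positive and divisible by $p^v$. Consider the interval
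\[I_j=[-s_j,N_j].\]
Every class modulo $p^j$ has a representative in $I_j$, which is unique except for the class of the two endpoints. Since
\begin{equation}\label{eqnest}
s_{j+1}=s_j+d_jp^j,\qquad N_{j+1}=N_j+(p-1-d_j)p^j,
\end{equation}
we have $I_j\subseteq I_{j+1}$. Define
\[\gamma_j(\rho)=\max(s_j\rho,-N_j\rho)=s_j\rho+p^j\rho^-,\qquad\text{where }\rho^-=\max(-\rho,0).\]
This function equals $s_jN_j$ at both endpoints of $I_j$, is smaller inside and larger outside. So we may put $c_j(n)=\gamma_j(\rho)$, where $\rho\in I_j$ and $\rho\equiv n\pmod{p^j}$. Then $c_j(n)$ is the minimum of $\gamma_j$ on the class of $n$, and it is attained only in $I_j$.

\begin{lem}\label{lemfive}
Let $n=n_1+\cdots+n_k$. Then
\[\nu_p\Big(\frac{F_n}{F_{n_1}\cdots F_{n_k}}\Big)=\sum_{j>v}T_j,\qquad
T_j=\frac{c_j(n_1)+\cdots+c_j(n_k)-c_j(n)}{p^j},\]
and the $T_j$ are nonnegative integers. Let $\rho_1,\ldots,\rho_k\in I_j$ represent $n_1,\ldots,n_k$ modulo $p^j$. Then $T_j=0$ if and only if no two of them have opposite signs and their sum lies in $I_j$.
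\end{lem}

\begin{proof}
We count the hook lengths of the $d\times n$ rectangle which are divisible by $p^j$. Passing from $n-1$ to $n$ adds the lengths $n,n+1,\ldots,n+d-1$. If $j\le v$, the count is therefore $dn/p^j$, which is additive in $n$.

Let $j>v$. The new lengths include $(d-s_j)/p^j$ multiples of $p^j$, and one more if $n$ is congruent to one of $0,-1,\ldots,1-s_j$. The difference $c_j(n)-c_j(n-1)$ is $s_j-p^j$ for these $n$, and $s_j$ for the others. By induction the count is $(dn-c_j(n))/p^j$. This proves the formula and the integrality of $T_j$. The remaining assertions follow from
\[\sum_i\gamma_j(\rho_i)\ge\gamma_j\Big(\sum_i\rho_i\Big)\ge c_j(n)\]
and the cases of equality.
\end{proof}

\begin{lem}\label{lemsix}
If $p$ divides $M(k,m)$, then $M(k,m)/k$ is $p$-integral.
\end{lem}

\begin{proof}
Put $n=km$ and $t=\nu_p(k)$, and apply Lemma~\ref{lemfive} with all $n_i=m$. Let $\rho,\sigma\in I_j$ represent $m$ and $n$, and write $k\rho-\sigma=ap^j$. Then
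\[T_j=as_j+k\rho^--\sigma^-.\]
Each of $s_j$, $k$ and $\sigma$ is divisible by $p^{\min(t,v)}$, hence so is $T_j$.

If $t\le v$, some $T_j$ is nonzero by hypothesis, and it is at least $p^t>t$. Suppose that $t>v$, and put $t'=\nu_p(m)$. For $\max(v,t')<j\le t+t'$ we have $c_j(n)=0<c_j(m)$, so that $T_j\ge p^v$. There are at least $t-v$ such indices. Therefore
\[\nu_p(M(k,m))\ge(t-v)p^v\ge(t-v)(v+1)\ge t.\qedhere\]
\end{proof}

\begin{lem}\label{lemseven}
Let $n=km>N_{v+1}$, with $k$ divisible by $p$.

(i) $M(k,m)$ is prime to $p$ if and only if $k=p$ and $n$ is exceptional.

(ii) In that case $p$ divides $\hog{m}{i}$ for all $0<i<m$.
\end{lem}

\begin{proof}
\textit{(i)} By Lemma~\ref{lemfive}, $M(k,m)$ is prime to $p$ if and only if, for each $j>v$, there is an integer $\rho_j$ with
\begin{equation}\label{eqrho}
\rho_j\equiv m\pmod{p^j},\qquad k\rho_j\in I_j.
\end{equation}

Assume that such integers exist. For large $j$ we have $\rho_j=m$, since $\rho_j\in I_j$ and $m$ is interior to $I_j$. But $\rho_{v+1}\ne m$, because $n\notin I_{v+1}$. Call $j$ a \emph{jump} if $\rho_{j+1}\ne\rho_j$. At a jump, $k\rho_{j+1}-k\rho_j$ is a nonzero multiple of $kp^j$. By \eqref{eqnest} it lies in the interval
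\[[-s_{j+1}-N_j,\;N_{j+1}+s_j]=[-(d_j+1)p^j,\;(p-d_j)p^j].\]
This forces $k=p$, together with one of the two situations
\begin{align*}
&d_j=0,&&p\rho_j=-s_j,&&p\rho_{j+1}=N_{j+1};\\
&d_j=p-1,&&p\rho_j=N_j,&&p\rho_{j+1}=-s_{j+1}.
\end{align*}
Let $J-1$ be the last jump. As $p\rho_J=n$ is positive, we have $n=N_J$.

We show by descending induction that, for $v<j<J$, the number $p\rho_j$ is an endpoint of $I_j$ and $d_j\in\{0,p-1\}$. This is clear if $j$ is a jump. Otherwise $p\rho_j=p\rho_{j+1}$ is an endpoint of $I_{j+1}$ which belongs to the subinterval $I_j$. It is then an endpoint of both, and \eqref{eqnest} gives $d_j\in\{0,p-1\}$. Thus $n$ is exceptional.

Conversely, let $k=p$ and let $n=N_J$ be exceptional. Put $\rho_j=m$ for $j\ge J$. For $v<j<J$ put
\[p\rho_j=\begin{cases}-s_j=-s_{j+1}&\text{if }d_j=0,\\ N_j=N_{j+1}&\text{if }d_j=p-1.\end{cases}\]
In both cases $p\rho_j\equiv-d\equiv pm\pmod{p^{j+1}}$. Hence \eqref{eqrho} holds for all $j>v$.

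\textit{(ii)} Take $J$ minimal with $n=N_J$. Then $J-1>v$ and $d_{J-1}\neq p-1$, so $d_{J-1}=0$. With $Q=p^{J-1}$ and $s=s_{J-1}=s_J$, we have $m=Q-s/p$. The only representative of $m$ in $I_{J-1}$ is the interior point $-s/p$.

Suppose that $\hog{m}{i}$ is prime to $p$ for some $0<i<m$. Let $\tau,\tau'\in I_{J-1}$ represent $i$ and $m-i$ modulo $Q$. By Lemma~\ref{lemfive} we have $\tau+\tau'=-s/p$ and $\tau,\tau'\le0$. Since $i$ and $m-i$ lie strictly between $0$ and $Q$, we get $\tau=i-Q$ and $\tau'=m-i-Q$. Their sum is $-s/p-Q$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ththree}}]
By Lemma~\ref{lemthree} we may assume that $n>N_{v+1}$. By Lemma~\ref{lemsix}, a term of \eqref{eqwitt} is $p$-integral unless $p$ divides $k$ and does not divide $M(k,m)$. If $n$ is not exceptional, Lemma~\ref{lemseven} (i) shows that there is no such term. If $n$ is exceptional, it is a multiple of $p$, and there is exactly one such term, namely $w_m^pM(p,m)/p$ with $m=n/p$. By Lemmas~\ref{lemseven} (ii) and~\ref{lemfour}, $w_m$ is prime to $p$. Hence $\nu_p(\alpha_n)=-1$.
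\end{proof}

\section{The case of type $B$}\label{secfour}

When the Catalan numbers are replaced by the central binomial coefficients, the quotient analogous to $A_n/C_n$ is $b_n=\beta_n(1)$, see~\cite[Section 4]{L}. These are Carlitz's integers~\cite{Ca}, with first values $1,1,4,33,456$. They are known to count complete non-ambiguous trees~\cite{ABBS}. The method of Section~\ref{sectwo} puts $a_n$ and $b_n$ into a single model.

Consider all pairs $(e,f)$ of inversion sequences of length $n$. Call $j$ a descent if $e_j\ge e_{j+1}$ and $f_j\ge f_{j+1}$, and let $\bar u_n$ be the number of pairs without descent. By Lemma~\ref{lemone} with $d=1$, there are $\binom nk^2$ ways to choose the last $k$ terms of $e$ and $f$ weakly decreasing, and $\frac kn\binom nk^2$ of them have $e_n=0$. The sieve of Lemma~\ref{lemtwo} applies without change. It first gives
\[\Big(\sum_{n\ge0}\frac{z^n}{n!^2}\Big)^{-1}=\sum_{n\ge0}(-1)^n\bar u_n\frac{z^n}{n!^2},\]
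which is the theorem of~\cite{CSV} written with inversion sequences. It then shows that the number of pairs without descent and with $e_n=0$ is
\[\sum_{k=1}^n(-1)^{k-1}\frac kn\binom nk^2\bar u_{n-k}.\]
Differentiating \eqref{eqbeta} at $x=1$, we see that this sum is $b_n$. Thus $b_n$ counts the pairs of Theorem~\ref{thone} once the condition $e_j\le f_j$ is dropped.

\section{The parameter $x$}\label{secfive}

We now prove Theorem~\ref{thfour}. Put $G_n=n!\,(x)_n$ and $K(z)=\sum_{n\ge0}z^n/G_n$.

\begin{lem}\label{lemeight}
Let $x=a/b$ be a rational number in lowest terms, and $p$ a prime not dividing $b$. If the valuations $\nu_p(\beta_n(x))$ are bounded below, then
\[\nu_p(G_n)\le\frac{2n}{p-1}\qquad\text{for all }n.\]
\end{lem}

\begin{proof}
Among the nonzero integers $a,a+b,\ldots,a+(n-1)b$, the number of multiples of $p^j$ differs from $n/p^j$ by at most $1$. It vanishes when $p^j>|a|+n|b|$. The same applies to $1,2,\ldots,n$, so
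\[\nu_p(G_n)=\frac{2n}{p-1}+O(\log n).\]
Hence $K$ converges on the disc $|z|_p<r=p^{-2/(p-1)}$ of $\mathbb{C}_p$. By hypothesis the series $L(z)$ on the right of \eqref{eqbeta} also converges there. The identity $K'=L'K$ shows that $K$ has no zero in this disc, since at a zero $K'$ would vanish to a lower order than $K$.

By the theory of Newton polygons~\cite[Section IV.4]{K}, a series $1+\sum g_nz^n$ which converges and has no zero for $|z|_p<r$ satisfies $|g_n|_p\,r^n\le1$ for all $n$. This is the required inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thfour}}]
Assume that $D$ exists. Since $\beta_2(x)=1/x$, we may write $x=a/b$ in lowest terms with $b>0$.

Suppose that $b\ge3$. By Dirichlet's theorem there are arbitrarily large primes $p\equiv a\pmod b$. For $n=1+(p-a)/b$ we have $x+n-1=p/b$, so $\nu_p(G_n)\ge1$. For large $p$ we also have $2n<p-1$. This contradicts Lemma~\ref{lemeight}.

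Suppose that $|a|\ge3$. Then $a$ is divisible by $4$ or by an odd prime, so there is a prime $p\nmid b$ with $\nu_p(x)\ge2/(p-1)$. By Lemma~\ref{lemeight}, all the coefficients $g_n=x^n/G_n$ of $K(xz)$ are $p$-integral. The corresponding power sums are $\pi_n=(-1)^{n-1}n\,\beta_n(x)\,g_n$, and $\pi_1=1$. Iterating \eqref{eqfrob}, we get $\pi_{p^t}\equiv1\pmod p$. Hence $\nu_p(\beta_{p^t}(x))\le-t$ for every $t$, again a contradiction.

Therefore $|a|\le2$ and $b\le2$. As $-1$ and $-2$ are excluded, the four listed values remain.

Conversely, $\beta_n(1)$ and $2\beta_n(2)$ are integers, by Section~\ref{secfour} and Theorem~\ref{thtwo}. For $x=\frac12$ we have $4^nG_n=(2n)!$ and $K(t^2/4)=\cosh t$. For $x=-\frac12$ we have $4^nG_n=(2n)!/(1-2n)$ and $K(t^2/4)=\cosh t-t\sinh t$. Differentiating \eqref{eqbeta} with respect to $t$ gives
\begin{align*}
\sum_{n\ge1}(-1)^{n-1}\beta_n(\tfrac12)\frac{t^{2n-1}}{(2n-1)!}&=\tanh t,\\
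\sum_{n\ge1}(-1)^{n-1}\beta_n(-\tfrac12)\frac{t^{2n-2}}{(2n-2)!}&=\frac1{1-t\tanh t}.
\end{align*}
Series $\sum c_nt^n/n!$ with integers $c_n$ form a ring, in which every series with $c_0=1$ is invertible. So $\beta_n(\frac12)$ and $\beta_n(-\frac12)$ are integers.
\end{proof}

\section{Open problems}

\subsection{A direct bijection}

For $d=2$, each of the three sequences in the identity $2A_n=a_nC_n$ now counts explicit objects. Our proof of Theorem~\ref{thone} uses a sieve and the hook-content formula, and it does not provide a direct bijection for this identity. It remains to match two copies of the uniquely sorted permutations of~\cite{DEM} with the pairs made of a Dyck path and an object of Theorem~\ref{thone}.

\subsection{Schur functions}

Specialize the complete symmetric functions to $h_n=1/F_n(q)$. For any partition $\kappa$ of $n$, the Jacobi--Trudi formula and Lemma~\ref{lemone} show that $F_n(q)\,s_\kappa$ belongs to $\mathbb{Z}[q]$. For $\kappa=(1^n)$ it is the polynomial $u_n$ of Section~\ref{sectwo}. Are its coefficients nonnegative for every $\kappa$?

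For $d=2$ and $q=1$, the positivity of $s_\kappa$ is a case of a conjecture of Lassalle, proved by Chen, Ren and Yang~\cite{CRY}. A related conjecture on the minors of the $q$-Narayana triangle is due to Zeng~\cite{Z}.

\end{document}
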